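\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rmp}{RM$^+$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\bm{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\title{Regret Matching$^+$: A Short Proof of Fast Convergence in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predictive Regret Matching$^+$ (\rmp) can be stabilized by restarting it or by keeping its state away from the origin. By the main results of Farina, Grand-Cl\'ement, Kroer, Lee and Luo, the first variant has $O(T^{1/4})$ individual regret in normal-form games and the second has $O(1)$ social regret. We give short, self-contained proofs of both. One matrix identity replaces the geometric analysis of normalization, and one potential, used twice, handles the restarts of all players. The individual regret bound improves from $O(d^{3/2}T^{1/4})$ to $O(dT^{1/4})$, with the same algorithm and step size. For social regret, we make explicit a condition on the step size that is absent from the original statement, and we show by an example that such a condition is necessary.
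\end{abstract}

\section{Introduction}
Regret Matching$^+$ (\rmp)~\cite{tammelin14}, a variant of regret matching~\cite{hart00}, is a standard tool for solving large games, and its predictive version~\cite{farina21} is often faster still. Predictions provably reduce regret when the players' strategies change slowly~\cite{rakhlin13,syrgkanis15}. However, \rmp{} obtains its strategy by normalizing a vector of aggregate payoffs, and this operation is unstable near the origin. Farina et al.~\cite{farina23} identified the problem and proposed two remedies. \emph{Stable Predictive \rmp} restarts when the aggregate payoffs become small, and has $O(T^{1/4})$ individual regret \cite[Theorem~4.1]{farina23}. \emph{Smooth Predictive \rmp} projects onto a truncated orthant, and has $O(1)$ social regret \cite[Theorem~4.2]{farina23}.

Their proofs have several layers. Normalization is shown to be Lipschitz through two geometric lemmas and an orthogonal decomposition. A regret bound of RVU type (regret bounded by variation in utilities) is imported from~\cite{farina21}. For social regret, that bound is transferred to the simplex, converted to other norms, and combined with a theorem of~\cite{syrgkanis15}. Among later works, Cai et al.~\cite{cai25} study the smooth variant as an optimistic gradient method, quoting the Lipschitz estimate of~\cite{farina23}. Zhang et al.~\cite{zhang25} and Sullins and Kash~\cite{sullins26} obtain fast rates in zero-sum games for a different algorithm, whose aggregate payoffs never decrease in norm. We return to the two original algorithms and use no outside result beyond the basic properties of Euclidean projection. Our {\bf main contributions} are the following.

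1. We derive everything we need about the regret operator from one observation: the matrix that turns losses into regrets, when transposed, turns differences of aggregate payoffs into differences of strategies (Proposition~\ref{prop:F}). Constant social regret then follows in a few lines from the classical analysis of Popov's method~\cite{popov80,hsieh19} (Theorem~\ref{th:smooth}).

2. We bound individual regret using only the squared norm of the aggregate payoffs (Theorem~\ref{th:stable}). The usual $O(\sqrt T)$ estimate on this norm limits the total squared movement of all players, restarts included, and limited movement improves the estimate to $O(T^{1/4})$. The argument saves a factor $\sqrt d$, where $d$ is the total number of actions. It also accounts for the restarts of the \emph{other} players, which the proof in~\cite{farina23} does not treat. The idea that growth of the norm pays for movement appears, for algorithms with nondecreasing norm, in~\cite{sullins26,potential26}; see also~\cite{zhang25}. Here the norm may decrease and the state may jump.

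3. We correct the step size in the social regret theorem. The value printed in~\cite{farina23} does not depend on the smoothness of the game, and we show that any such value can lead to $\Omega(\sqrt T)$ social regret (Proposition~\ref{prop:example}). Our theorem gives the claimed bound in every smooth game once the step size is scaled to the game. It covers the printed value for multilinear payoffs in $[0,1]$. For multilinear payoffs in $[-1,1]$ it covers that value when some player has at least $17$ actions, and half of it otherwise (Corollary~\ref{cor:multilinear}).

The complete proofs of the two theorems are Appendices~\ref{app:step}--\ref{app:smooth}. The last two appendices concern only the third contribution.

\section{Preliminaries}
{\bf Notations.} The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. The all-ones vector is $\one$, the probability simplex in $\R^k$ is $\Delta^k$, and inequalities between vectors hold entrywise. For $z\in\R^k_+$ let $g(z)=z/\|z\|_1$, with $g(0)$ uniform. The Euclidean projection $P_K$ onto a closed convex set $K$ is nonexpansive, and satisfies $\inner{y-P_K(y),r-P_K(y)}\le0$ for all $r\in K$.

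\medskip\noindent
{\bf Multiplayer Normal-Form Games.} There are $n\ge2$ players, and player $i$ has $d_i$ actions. Put $d=\sum_i d_i$, $D=\max_i d_i$ and $\Delta=\prod_i\Delta^{d_i}$. Player $i$ has a utility $u_i:\Delta\to[-1,1]$, concave in $x_i$, and observes the loss $\ell_i(x)=-\nabla_{x_i}u_i(x)$. As in~\cite{farina23}, we assume that
\begin{equation}\label{eq:smooth}
\|\ell_i(x)\|\le B,\qquad \|\ell_i(x)-\ell_i(y)\|\le L\|x-y\|\qquad\text{for all }x,y\in\Delta .
\end{equation}
The two theorems use no other property of the game. The \emph{individual regret} of player $i$ against $\hat x_i\in\Delta^{d_i}$ is
\[
\Reg_i^T(\hat x_i)=\sum_{t=1}^T\inner{\ell_i(x^t),x_i^t-\hat x_i},
\]
and the \emph{social regret} is the sum of the individual regrets.

\medskip\noindent
{\bf Predictive \rmp.} Aggregate payoffs are vectors $z=(z_1,\dots,z_n)$ with one block per player, and $g$ acts on each block separately. They lie in one of the closed convex sets
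\[
\cX=\R_+^d,\qquad \cX_\ge=\{z\in\cX:\|z_i\|_1\ge1\text{ for all }i\}\supseteq\Delta .
\]
The \emph{regret operator} $F:\cX\to\R^d$ has blocks $F_i(z)=\ell_i(x)-\inner{x_i,\ell_i(x)}\one$, where $x=g(z)$. Given a state $w^{t-1}$, a prediction $m^t$ and a step size $\eta>0$, both algorithms compute
\begin{equation}\label{eq:update}
z^t=P_K(w^{t-1}-\eta m^t),\qquad f^t=F(z^t),\qquad v^t=P_K(w^{t-1}-\eta f^t),
\end{equation}
with $K=\cX$ or $K=\cX_\ge$, and play $x^t=g(z^t)$. Both sets are products, so the players update separately. We use the following standard inequality for such a pair of projections~\cite{nemirovski04,rakhlin13}, reproved in Appendix~\ref{app:step}.

\begin{lemma}\label{lem:step}
Let $K$ be closed and convex, $z=P_K(w-\eta m)$ and $v=P_K(w-\eta f)$. For every $r\in K$,
\[
2\eta\inner{f,z-r}\le\|w-r\|^2-\|v-r\|^2+\eta^2\|f-m\|^2-\|z-w\|^2 .
\]
\end{lemma}

\section{Stability of the Regret Operator}
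For $x\in\Delta^k$, consider the matrix $C_x=I-\one x^\top$. It defines the regret operator, since $F_i(z)=C_{x_i}\ell_i(x)$. Its transpose describes normalization. If $z,w\in\R^k_+$ and $x=g(z)$, then $C_x^\top w=w-\|w\|_1x$, so
\begin{equation}\label{eq:key}
C_x^\top z=0\qquad\text{and}\qquad C_x^\top(w-z)=\|w\|_1\bigl(g(w)-g(z)\bigr).
\end{equation}
A bound on $\|C_x\|$ therefore controls both the size of $F$ and its sensitivity. Related elementary estimates appear in~\cite{sullins26}.

\begin{proposition}\label{prop:F}
Let $z\in\cX$, $x=g(z)$ and $\hat x\in\Delta$.
\begin{enumerate}
\item[(a)] $\inner{F_i(z),z_i}=0$ and $\inner{\ell_i(x),x_i-\hat x_i}=-\inner{F_i(z),\hat x_i}$.
\item[(b)] $\|F_i(z)\|\le\sqrt{2d_i}\,B$, and hence $\|F(z)\|\le M:=\sqrt{2d}\,B$.
\item[(c)] $\|F(z)-F(w)\|\le\Lambda_0\|z-w\|$ for every $w\in\cX_\ge$, where $\Lambda_0:=2d(B+L)$.
\end{enumerate}
\end{proposition}

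The proof is in Appendix~\ref{app:F}. Note that (c) requires only one of the two points to be away from the origin.

\section{Fast Convergence of Stabilized Predictive \rmp}
{\bf Stable Predictive \rmp.} This algorithm runs \eqref{eq:update} with $K=\cX$ and $w^0=\one$. If $v_i^t\le\one$, player $i$ \emph{restarts} at time $t$ and sets $w_i^t=\one$. Otherwise $w_i^t=v_i^t$. The prediction is $m_i^t=0$ if $t=1$ or if player $i$ restarted at time $t-1$, and $m_i^t=f_i^{t-1}$ otherwise.

\begin{theorem}\label{th:stable}
For every $\eta>0$, every player $i$ and every $\hat x_i\in\Delta^{d_i}$, Stable Predictive \rmp{} satisfies
\[
\Reg_i^T(\hat x_i)\le\frac{\sqrt{d_i}}{\eta}+M+5\eta\Lambda_0M\sqrt T .
\]
In particular, $\eta=(d^2T)^{-1/4}$ gives $\Reg_i^T(\hat x_i)\le\bigl(1+2B+15B(B+L)\bigr)\,d\,T^{1/4}$.
\end{theorem}

The difficulty is that restarts are not small steps: the state of a player can jump from near $(1,0)$ to $(1,1)$. Discarding the rounds before the last restart of player $i$ removes that player's jumps, but not those of the opponents. So the bound $\|x^t-x^{t-1}\|=O(\eta)$ used in~\cite{farina23} is not available in every round. Our proof, in Appendix~\ref{app:stable}, shows that it holds in mean square. The reason is that thresholding and restarting can only \emph{raise} entries, so that $w^t\ge w^{t-1}-\eta f^t$ in every round. Since $f^t$ is almost orthogonal to $w^{t-1}$, the squared length of each move is at most the change in $\|w^t\|^2$ plus $O(\eta^2)$, and these changes telescope.

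\medskip\noindent
{\bf Smooth Predictive \rmp.} This algorithm runs \eqref{eq:update} with $K=\cX_\ge$, an arbitrary $z^0=w^0\in\cX_\ge$, predictions $m^t=F(z^{t-1})$, and $w^t=v^t$.

\begin{theorem}\label{th:smooth}
Let $\Lambda$ be a Lipschitz constant of $F$ on $\cX_\ge$, for instance $\Lambda_0$. If $2\eta\Lambda\le1$, then for every $T$ and every $\hat x\in\Delta$, Smooth Predictive \rmp{} satisfies
\[
\sum_{i=1}^n\Reg_i^T(\hat x_i)\le\frac{\|w^0-\hat x\|^2}{2\eta}.
\]
In particular, $\eta=1/(2\Lambda_0)$ gives social regret at most $2(B+L)\,n^2D\max_i\|w_i^0-\hat x_i\|^2$.
\end{theorem}

The proof, in Appendix~\ref{app:smooth}, is a single telescoping sum over the aggregate payoffs.

\begin{remark}
The first prediction can be read in two ways in~\cite{farina23}, and the choice is immaterial. Taking $m^1=F(w^0)$ in Theorem~\ref{th:stable} replaces the additive term $M$ of the first bound by $2M$. Taking $m^1=0$ in Theorem~\ref{th:smooth} adds $\eta M^2$ to the bound. In both proofs only the term for $t=1$ changes.
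\end{remark}

\noindent
{\bf The step size.} In \cite[Theorem~4.2]{farina23}, the bound $O(n^2D^{3/2}\max_i\|w_i^0-\hat x_i\|^2)$ is stated for
\[
\eta_*=\bigl(2\sqrt2\,(n-1)D^{3/2}\bigr)^{-1}.
\]
Theorem~\ref{th:smooth} gives this bound in every game satisfying \eqref{eq:smooth}, with $\eta=\min\{\eta_*,1/(2\Lambda_0)\}$ and a constant depending on $B+L$. For multilinear utilities, that is, expected payoffs of a finite game, we can say more.

\begin{corollary}\label{cor:multilinear}
If each $u_i$ is multilinear with values in an interval of length $\rho$, then Theorem~\ref{th:smooth} holds with $\Lambda=\rho(n-1)(3D-2)$. If $\rho\le1$, or if $\rho\le2$ and $D\ge17$, then the step size $\eta_*$ gives social regret at most $\sqrt2\,n^2D^{3/2}\max_i\|w_i^0-\hat x_i\|^2$. For all $\rho\le2$ and all $D$, the step size $\eta_*/2$ gives at most twice this bound.
\end{corollary}

We do not know whether the halving is needed when $1<\rho\le2$ and $D\le16$. The argument in~\cite{farina23} does not settle this case either. It appeals to \cite[Theorem~4]{syrgkanis15}, where payoffs lie in $[0,1]$ and a player's loss does not depend on that player's own strategy, whereas $F_i$ does depend on $x_i$. For general smooth utilities, no step size chosen from $n$ and $D$ alone can work.

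\begin{proposition}\label{prop:example}
For every $\eta>0$ there are a game satisfying \eqref{eq:smooth}, with $n=D=3$ and each utility linear in the player's own strategy, and a point $w^0\in\cX_\ge$, for which Smooth Predictive \rmp{} has social regret $\Omega(\sqrt T)$.
\end{proposition}

\section{Conclusion}
Both guarantees for stabilized predictive \rmp{} follow from identity \eqref{eq:key} and one inequality for projections. Taking the origin as the comparator in that inequality gives $O(T^{1/4})$ individual regret under restarts, and taking a strategy profile gives $O(1)$ social regret on the truncated orthant. Our argument does not decide whether the restarted algorithm also has constant social regret.

\appendix

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}
\begin{proof}
Add the three inequalities
\begin{align*}
2\eta\inner{f,v-r}&\le2\inner{w-v,v-r}=\|w-r\|^2-\|v-r\|^2-\|w-v\|^2,\\
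2\eta\inner{m,z-v}&\le2\inner{w-z,z-v}=\|w-v\|^2-\|z-v\|^2-\|w-z\|^2,\\
2\eta\inner{f-m,z-v}&\le\eta^2\|f-m\|^2+\|z-v\|^2 .
\end{align*}
The first two are the projection inequalities for $v$ and for $z$.
\end{proof}

\section{Proof of Proposition~\ref{prop:F}}\label{app:F}
\begin{proof}
Part (a) follows from $C_{x_i}^\top z_i=0$ and $\inner{\one,\hat x_i}=1$. Each row of $C_{x_i}$ is a difference of two probability vectors, so it has norm at most $\sqrt2$. Thus $\|C_{x_i}\|\le\sqrt{2d_i}$, which gives (b).

For (c), let $y=g(w)$. Since $\|w_i\|_1\ge1$ for each $i$, identity \eqref{eq:key} gives $\|x-y\|\le\sqrt{2d}\,\|z-w\|$. Moreover,
\begin{equation}\label{eq:diff}
F_i(z)-F_i(w)=C_{x_i}\bigl(\ell_i(x)-\ell_i(y)\bigr)+\inner{y_i-x_i,\ell_i(y)}\one ,
\end{equation}
and by \eqref{eq:smooth} this vector has norm at most $\sqrt{2d_i}\,(B+L)\|x-y\|$. Square and sum over $i$.
\end{proof}

\section{Proof of Theorem~\ref{th:stable}}\label{app:stable}
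\begin{proof}
Each block of $w^t$ equals $\one$ or has an entry above $1$, so $w^t\in\cX_\ge$. Whether or not restarts occur, we have
\begin{equation}\label{eq:basic}
w^t\ge w^{t-1}-\eta f^t\qquad\text{and}\qquad\|z^t-w^{t-1}\|\le\eta\|m^t\|\le\eta M .
\end{equation}
As in the usual analysis of \rmp~\cite{tammelin15}, the first inequality and Proposition~\ref{prop:F}(a) give
\begin{equation}\label{eq:regret}
\eta\,\Reg_i^T(\hat x_i)=-\eta\sum_{t=1}^T\inner{f_i^t,\hat x_i}\le\inner{w_i^T-w_i^0,\hat x_i}\le\|w_i^T\| .
\end{equation}
Let $\tau_i\le T$ be the time of the last restart of player $i$, or $0$ if there is none. Apply Lemma~\ref{lem:step} to block $i$ with $r=0$. Its left side vanishes by Proposition~\ref{prop:F}(a), so summing over $t>\tau_i$ gives
\begin{equation}\label{eq:potential}
\|w_i^T\|^2\le d_i+\eta^2\sum_{t=\tau_i+1}^T\|f_i^t-m_i^t\|^2 .
\end{equation}
We use this inequality twice.

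\emph{First use: the players move little.} By Proposition~\ref{prop:F}(b), $\|f_i^t-m_i^t\|^2\le8d_iB^2$. Summing \eqref{eq:potential} over the players gives $\|w^T\|^2\le\|w^0\|^2+4\eta^2M^2T$. Next, from \eqref{eq:basic}, $w^{t-1}\ge0$ and $\inner{z^t,f^t}=0$,
\[
\inner{w^{t-1},w^{t-1}-w^t}\le\eta\inner{w^{t-1},f^t}=\eta\inner{w^{t-1}-z^t,f^t}\le\eta^2M^2 .
\]
Therefore
\begin{equation}\label{eq:movement}
\sum_{t=1}^T\|w^t-w^{t-1}\|^2=\|w^T\|^2-\|w^0\|^2+2\sum_{t=1}^T\inner{w^{t-1},w^{t-1}-w^t}\le6\eta^2M^2T .
\end{equation}

\emph{Second use: the predictions are accurate.} For $t\ge2$, compare both $z^t$ and $z^{t-1}$ with $w^{t-1}\in\cX_\ge$. Proposition~\ref{prop:F}(c) and \eqref{eq:basic} give
\[
\|f^t-f^{t-1}\|\le\Lambda_0\bigl(\|z^t-w^{t-1}\|+\|w^{t-1}-z^{t-1}\|\bigr)\le\Lambda_0\bigl(2\eta M+\|w^{t-1}-w^{t-2}\|\bigr).
\]
By $(a+b)^2\le2a^2+2b^2$ and \eqref{eq:movement}, $\sum_{t=2}^T\|f^t-f^{t-1}\|^2\le20\eta^2\Lambda_0^2M^2T$. In the sum in \eqref{eq:potential}, the first prediction is $0$ and each later one is $f_i^{t-1}$. Hence
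\[
\|w_i^T\|^2\le d_i+\eta^2M^2+20\eta^4\Lambda_0^2M^2T .
\]
Taking square roots and using \eqref{eq:regret} proves the first bound. The second follows by substituting $\eta$, $M$ and $\Lambda_0$.
\end{proof}

\section{Proof of Theorem~\ref{th:smooth}}\label{app:smooth}
\begin{proof}
Put $\epsilon_0=0$ and $\epsilon_t=\eta\|f^t-m^t\|$. Projections are nonexpansive and $z^0=w^0$, so $\|w^t-z^t\|\le\epsilon_t$ for all $t\ge0$. Since $2\eta\Lambda\le1$,
\[
2\epsilon_t\le\|z^t-z^{t-1}\|\le\|z^t-w^{t-1}\|+\epsilon_{t-1},
\]
and squaring gives $\epsilon_t^2-\|z^t-w^{t-1}\|^2\le\epsilon_{t-1}^2-\epsilon_t^2$. Lemma~\ref{lem:step} with $r=\hat x\in\cX_\ge$ now yields
\[
2\eta\inner{f^t,z^t-\hat x}\le\bigl(\|w^{t-1}-\hat x\|^2+\epsilon_{t-1}^2\bigr)-\bigl(\|w^t-\hat x\|^2+\epsilon_t^2\bigr).
\]
Sum over $t$. The right side telescopes, and by Proposition~\ref{prop:F}(a) the left side sums to $2\eta$ times the social regret. The last claim uses $d\le nD$.
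\end{proof}

\section{Proof of Corollary~\ref{cor:multilinear}}
\begin{proof}
For $h\in\R^k$ let $\osc(h)=\max_ah_a-\min_ah_a$. The convex function $c\mapsto\|h-c\one\|^2$ attains its maximum over $[\min_ah_a,\max_ah_a]$ at an endpoint, where one entry of $h-c\one$ vanishes. Hence $\|C_ph\|\le\sqrt{k-1}\,\osc(h)$ for all $p\in\Delta^k$.

Let $z,w\in\cX_\ge$, $x=g(z)$, $y=g(w)$ and $\delta_j=\|z_j-w_j\|$. By \eqref{eq:key}, for every $h\in\R^{d_j}$,
\[
|\inner{h,y_j-x_j}|\le|\inner{C_{x_j}h,w_j-z_j}|\le\sqrt{D-1}\,\osc(h)\,\delta_j .
\]
The entries of $\ell_i(x)$ are $-u_i(a,x_{-i})$, so $\osc(\ell_i(y))\le\rho$. As a function of one opponent's strategy $x_j$, each entry has the form $\inner{h,x_j}$ with $\osc(h)\le\rho$. Changing the opponents one at a time bounds each entry of $\ell_i(x)-\ell_i(y)$ in absolute value by $\rho\sqrt{D-1}\sum_{j\ne i}\delta_j$. Then \eqref{eq:diff} gives
\[
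\|F_i(z)-F_i(w)\|\le2\rho(D-1)\sum_{j\ne i}\delta_j+\rho D\,\delta_i .
\]
The $n\times n$ matrix $\one\one^\top-I$ has norm $n-1$, so $F$ is Lipschitz on $\cX_\ge$ with constant $2\rho(D-1)(n-1)+\rho D\le\rho(n-1)(3D-2)$.

For this value of $\Lambda$, the condition $2\eta_*\Lambda\le1$ reads $\rho(3D-2)\le\sqrt2\,D^{3/2}$. It holds for $\rho\le1$, because $3D-2$ is the tangent at $D=2$ to the convex function $\sqrt2\,D^{3/2}$. The same inequality shows that $\eta_*/2$ is admissible for $\rho\le2$. For $\rho\le2$ the condition holds at $D=17$ by direct computation, and for $D\ge18$ because then $6D\le\sqrt2\,D^{3/2}$. Theorem~\ref{th:smooth} gives the stated bounds.
\end{proof}

\section{Proof of Proposition~\ref{prop:example}}
Two players will cycle forever with zero regret, and their cycle will present a third player with alternating losses. All regrets are measured against uniform strategies.

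\begin{proof}
\emph{Players 1 and 2} have three actions each. Identify the plane $H=\one^\perp\subset\R^3$ isometrically with $\mathbb C$, and write $\mathrm i$ for the imaginary unit. Using a cutoff function, choose a smooth $h:\Delta^3\to H$ with $\|h\|\le1$ and
\[
h(p)=-(\sqrt3/\eta)\,\mathrm i\,(p-\one/3)\qquad\text{for $p$ near }\one/3 .
\]
Let $u_1=-\inner{x_1,h(x_2)}$ and $u_2=-\inner{x_2,h(x_1)}$. Start both players at $\one+\zeta_0$, with $\zeta_0\in H$ small and nonzero. By symmetry their iterates coincide; write $z_1^t=\one+\zeta_t$.

While the iterates stay near $\one$, no projection is active, $\inner{x_1^t,h(x_1^t)}=0$, $\zeta_t\in H$, and $\eta f_1^t=-\mathrm i\zeta_t/\sqrt3$. Thus
\[
\zeta_1=\Bigl(1+\frac{\mathrm i}{\sqrt3}\Bigr)\zeta_0,\qquad
\zeta_{t+1}=\zeta_t+\frac{\mathrm i}{\sqrt3}(2\zeta_t-\zeta_{t-1}).
\]
The characteristic roots are $\omega=e^{\mathrm i\pi/3}$ and $\lambda=e^{\mathrm i\pi/6}/\sqrt3$, and the solution is $\zeta_t=\zeta_0(\omega^{t-1}+\omega\lambda^t)$. So $|\zeta_t|\le2|\zeta_0|$, and by induction the iterates stay near $\one$ forever. Since $f_1^t=f_2^t\in H$, both players have zero regret.

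The strategies $x_1^t$ approach a cycle of six distinct points. We can therefore choose a smooth $\sigma:\Delta^3\to[-1,1]$ such that $\sigma_t:=\sigma(x_1^t)$ equals $(-1)^t$ for all $t$ from some $t_0$ on.

\emph{Player 3} has two actions and utility $u_3=-\sigma(x_1)\inner{x_3,q}$, where $q=(1,-1)$, and starts at $R\one$ with $R$ large. Dropping the player index, we have $f^t=\sigma_tq-c_t\one$ with $|c_t|\le1$. Hence $\|f^t\|\le2$ for all $t$, and for $t>t_0$ we have $\|f^t\|^2\ge2$ and $\inner{f^{t-1},f^t}=-2+2c_{t-1}c_t\le0$.

Suppose that no projection is active up to time $t$. Then $\inner{w^t,q}=-2\eta\sum_{s\le t}\sigma_s$ is bounded independently of $t$ and $R$. If $t>t_0$, then also $\inner{w^{t-1},f^t}=\inner{z^t+\eta f^{t-1},f^t}\le0$, so
\[
\|w^t\|^2=\|w^{t-1}-\eta f^t\|^2\ge\|w^{t-1}\|^2+2\eta^2 .
\]
In either case $\|w^t\|\ge R-2\eta t_0$. For large $R$, these bounds force both entries of $w^t$ to exceed $1+2\eta$, so no projection is active at time $t+1$ either. By induction none is ever active, and for $T\ge t_0$,
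\[
\Reg_3^T(\one/2)=\frac{\|w^T\|_1-2R}{2\eta}\ge\sqrt{\frac{T-t_0}{2}}-\frac R\eta .
\]
All three utilities are smooth on $\Delta$ with values in $[-1,1]$, so \eqref{eq:smooth} holds for some finite $B$ and $L$.
\end{proof}

\end{document}
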